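\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\e}{{\rm e}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{The General Collision of Homogeneous Plane Impulsive Light--Like Signals in General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A homogeneous, plane--fronted, impulsive light--like signal combines a light--like shell with an impulsive gravitational wave, and a head--on collision of two of them depends on six real parameters. We obtain the vacuum field after the collision with no relation imposed among these parameters. Generically it is given by a Jacobi elliptic function, whose argument is an explicit integral, and by quadratures. We use the solution to prove that there are only two outcomes. If the two conditions found by Barrab\`es and Hogan hold, the region after the collision is flat. In every other case the Kretschmann scalar diverges all along the space--like focusing surface, and the Kasner exponents there are elementary functions of position and of the six parameters.
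\end{abstract}

\section{Introduction}

The space--time which follows the head--on collision of two homogeneous, plane--fronted, impulsive light--like signals is known explicitly for several special kinds of signal. Khan and Penrose \cite{KP} found it for two gravitational waves with aligned polarisations, Nutku and Halil \cite{NH} for two waves with arbitrary polarisations, and Dray and 't~Hooft \cite{DT} for two shells of light--like matter. A general signal is both a shell and a wave, and carries three real parameters. Barrab\`es and Hogan \cite{BH} showed that the region after the collision is flat precisely when the six parameters of the two signals satisfy two algebraic conditions. They solved the problem under those conditions, unifying solutions of Stoyanov \cite{ST}, Babala \cite{BA} and Feinstein and Senovilla \cite{FS}. Their later Einstein--Maxwell solutions \cite{BH2} also restrict the parameters. In this paper we solve the vacuum problem for arbitrary values of all six parameters.

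For collinear polarisations the problem is linear, and the methods of Szekeres \cite{SZ} and of Hauser and Ernst \cite{HE1} apply directly. Otherwise it is nonlinear. Nonlinear collision problems have been reduced to linear integral equations or to matrix Riemann--Hilbert problems \cite{HE2,AG,PM,LM}, but these must still be solved for the given incoming signals. As far as we know, the only non--collinear cases of the present problem that have been solved explicitly are those of \cite{NH}, in which there are no shells.

We show that the generic collision is described by a genus one member of the class of solutions of the Ernst equation due to Korotkin \cite{KO} and to Meinel and Neugebauer \cite{MN}. Moeckel \cite{MO} adapted this class to plane waves and generated a collision space--time from a Khan--Penrose seed, without prescribing the incoming waves. A genus one solution depends on a complex constant and on a solution of a linear wave equation. Our contribution is to find both explicitly in terms of the incoming signals, and to prove that the resulting field has the right boundary values and is regular up to the focusing surface.

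Yurtsever \cite{YU} has shown that colliding plane waves approach a Kasner form at the focusing surface, which is a curvature singularity for generic data and a Killing--Cauchy horizon for special data. We decide between these possibilities for every value of the six parameters. A curvature singularity forms unless the conditions of \cite{BH} hold, and its Kasner exponents are given by the elementary formulas (\ref{5.4}) and (\ref{5.7}) below.

In section 2 we describe the incoming signals and put the collision problem in a geometrical form. Section 3 gives a real form of the genus one solutions, with the identities that we need. In section 4 we solve the collision problem. The singularity is analysed in section 5, where the known solutions are also identified.

\section{Incoming Impulsive Light--Like Signals}

A homogeneous signal whose history in flat space--time is the null hyperplane $u=0$ has the line--element \cite{BH}
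\begin{align}\label{2.1}
ds^2={}&-\{(1-(a-b)u_+)\,dx+c\,u_+dy\}^2\nonumber\\
&-\{c\,u_+dx+(1-(a+b)u_+)\,dy\}^2+2\,du\,dv\ ,
\end{align}
where $u_+=\max(u,0)$. Its shell has energy density $a/4\pi\geq0$ and its wave has complex amplitude $b-ic$. The second signal is obtained by interchanging $u$ and $v$ and replacing $a,b,c$ by $\alpha,\beta,\gamma$, with $\alpha\geq0$. We assume that both signals are present, so that neither triple of parameters is zero, and we write
\begin{equation}\label{2.2}
\sigma_1=b-ic\ ,\quad \sigma_2=\beta-i\gamma\ ,\quad \Delta=a\alpha-\sigma_1\bar\sigma_2\ ,\quad J=\im(\sigma_1\bar\sigma_2)\ .
\end{equation}
The two conditions of \cite{BH} are the real and imaginary parts of $\Delta=0$. The polarisations are collinear when $J=0$.

After the collision ($u>0$, $v>0$) the line--element has the Rosen--Szekeres form
\begin{equation}\label{2.3}
ds^2=-\e^{-U}(\e^V\cosh W\,dx^2-2\sinh W\,dx\,dy+\e^{-V}\cosh W\,dy^2)+2\e^{-M}du\,dv\ .
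\end{equation}
The functions $U,V,W,M$ of $u,v$ must agree on $v=0$ with those of the first signal and on $u=0$ with those of the second. Define $\cA$, $\cB$ and a derivative $D$ by
\begin{equation}\label{2.4}
\cosh W\,dV+i\,dW=\cA\,du+\cB\,dv\ ,\qquad D=d-i\sinh W\,dV\ .
\end{equation}
Then $D_v\cA=D_u\cB$ identically, and the vacuum field equations \cite{GR,BH} are
\begin{gather}
U_{uv}=U_uU_v\ ,\label{2.5}\\
2D_v\cA=U_u\cB+U_v\cA\ ,\label{2.6}\\
2U_uM_u=U_u^2-2U_{uu}+|\cA|^2\ ,\qquad 2U_vM_v=U_v^2-2U_{vv}+|\cB|^2\ ,\label{2.7}\\
2M_{uv}=\re(\cA\bar\cB)-U_uU_v\ .\label{2.8}
\end{gather}
The scale--invariant Weyl components \cite{GR,BH} and the Kretschmann scalar are given by
\begin{gather}
2\bar\Psi_0=-D_v\cB-(M_v-U_v)\cB\ ,\qquad 2\Psi_4=-D_u\cA-(M_u-U_u)\cA\ ,\label{2.9}\\
4\Psi_2=\cA\bar\cB-U_uU_v\ ,\qquad R_{ijkl}R^{ijkl}=16\,\e^{2M}\re(\Psi_0\Psi_4+3\Psi_2^2)\ .\label{2.10}
\end{gather}

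Equation (\ref{2.5}) and the boundary values give $\e^{-U}=\rho$, where
\begin{equation}\label{2.11}
\rho=\eta-\xi\ ,\quad \xi=2au-(a^2-|\sigma_1|^2)u^2\ ,\quad \eta=1-2\alpha v+(\alpha^2-|\sigma_2|^2)v^2\ .
\end{equation}
We shall use three linear functions of an auxiliary real variable $w$,
\begin{equation}\label{2.12}
\begin{gathered}
p(w)=a^2(1-w)+|\sigma_1|^2w\ ,\qquad q(w)=|\sigma_2|^2(1-w)+\alpha^2w\ ,\\
\ell(w)=a\sigma_2(1-w)+\alpha\sigma_1w\ .
\end{gathered}
\end{equation}
They satisfy
\begin{gather}
\xi_u=2\sqrt{p(\xi)}\ ,\qquad \eta_v=-2\sqrt{q(\eta)}\ ,\label{2.13}\\
p(w)\,q(w)=|\ell(w)|^2+|\Delta|^2w(1-w)\ .\label{2.14}
\end{gather}
The region between the collision and the focusing surface $\rho=0$ corresponds one--to--one to the triangle $0\leq\xi<\eta\leq1$. The front $v=0$ is $\eta=1$ and the front $u=0$ is $\xi=0$. If we put $\cA\,du+\cB\,dv=A\,d\xi+B\,d\eta$ then (\ref{2.6}) becomes
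\begin{equation}\label{2.15}
D_\eta A=D_\xi B=\frac{B-A}{2\rho}\ .
\end{equation}

The pair $(V,W)$ is a point of the hyperbolic plane with metric $\cosh^2W\,dV^2+dW^2$. Here $\cA$ and $\cB$ are tangent vectors referred to an orthonormal frame, and $D$ is the covariant derivative. Constant unimodular linear transformations of $x,y$ act as the orientation preserving isometries of this plane. A rotation of $x,y$ makes $c=0$ in (\ref{2.1}), and then $W=0$ and $V_u=2b/\rho$ on $v=0$. In general, therefore, the data on $v=0$ trace out a geodesic with speed $2|\sigma_1|/\rho$, which leaves $V=W=0$ with velocity $2\sigma_1$. The same applies on $u=0$. Hence the data satisfy
\begin{equation}\label{2.16}
\begin{aligned}
\cA&=2\zeta\sigma_1/\rho\ ,& D_u\zeta&=0& &\text{on }v=0\ ,\\
\cB&=2\zeta\sigma_2/\rho\ ,& D_v\zeta&=0& &\text{on }u=0\ ,
\end{aligned}
\end{equation}
where $\zeta$ is a continuous function of modulus one on the union of the two fronts.

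Conversely, suppose that (\ref{2.16}) holds for a line--element (\ref{2.3}) written with coordinates $x',y'$, and let $V_0,W_0,\zeta_0$ be the values at $u=v=0$. The constant unimodular transformation
\begin{equation}\label{2.17}
x+iy=\zeta_0^{1/2}\left(\e^{V_0/2}\,\bar h\,x'+i\,\e^{-V_0/2}\,h\,y'\right),\qquad h=\cosh\frac{W_0}2+i\sinh\frac{W_0}2\ ,
\end{equation}
changes these values to $0,0,1$. The two geodesics then coincide with those of the incoming signals. It is thus enough to verify (\ref{2.16}). From now on (\ref{2.17}) is understood and we omit the primes.

Once $V,W$ satisfy (\ref{2.6}) and (\ref{2.16}), define $M$ by integrating (\ref{2.8}) with $M=0$ on both fronts. By (\ref{2.5}), (\ref{2.6}) and (\ref{2.8}) the quantity ${\cal C}=2U_uM_u-U_u^2+2U_{uu}-|\cA|^2$ obeys ${\cal C}_v=U_v{\cal C}$. It vanishes on $v=0$ and so vanishes everywhere. The second equation in (\ref{2.7}) follows in the same way. The first equation then gives $M$ as a single integral at fixed $\eta$,
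\begin{equation}\label{2.18}
M=\frac12\int_0^\xi\left(\rho\,|A|^2-\frac{p(\eta)}{\rho\,p(\xi)}\right)d\xi\ .
\end{equation}
Hence {\it the collision problem reduces to solving (\ref{2.15}) subject to (\ref{2.16})}. Since (\ref{2.6}) is a semilinear hyperbolic system with characteristic data, the usual Gronwall estimate shows that the collision problem has at most one solution which is smooth in $u,v$ up to the fronts.

\section{Elliptic Vacuum Fields}

The solutions in this section are those of \cite{MN,MO} for genus one, and the verification adapts the argument given there. We include it because we need a real form of the solutions and several identities that go with it.

We begin with the linear equations
\begin{equation}\label{3.1}
(\psi-\xi\chi)_\xi=(\psi-\eta\chi)_\eta=-\tfrac12\chi\ ,
\end{equation}
whose integrability condition is the Euler--Poisson--Darboux equation
\begin{equation}\label{3.2}
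2\rho\,\chi_{\xi\eta}=\chi_\eta-\chi_\xi\ .
\end{equation}
For each constant $w$ they are solved by $\chi=\{(w-\xi)(w-\eta)\}^{-1/2}$, $\psi=w\chi$. They are therefore solved by weighted integrals of this pair over $w$. Such an integral may end at $w=\xi$ or at $w=\eta$, because the integrand of $\psi-\xi\chi$ vanishes at $w=\xi$ and that of $\psi-\eta\chi$ vanishes at $w=\eta$.

Fix a complex constant $E=E_0+iE_1$ with $E_1>0$ and put
\begin{equation}\label{3.3}
r_1=|\xi-E|\ ,\quad r_2=|\eta-E|\ ,\quad \omega=\sqrt{r_1r_2}\ ,\quad k=\frac{\sqrt{(r_1+r_2)^2-\rho^2}}{2\omega}\ .
\end{equation}
Thus $k$ is the cosine of half the angle which the segment $[\xi,\eta]$ subtends at $E$. With $K(k)$ the complete elliptic integral of the first kind, let
\begin{equation}\label{3.4}
H(\tau)=\frac{2k\omega}{\rho}\,\cn(\omega\tau,k)\ ,\qquad T=\frac{K(k)}{\omega}\ .
\end{equation}
The function $H$ is even, is positive for $|\tau|<T$ and vanishes at $\tau=\pm T$. Writing a prime for $\partial/\partial\tau$, the differential equation of $\cn$ gives
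\begin{equation}\label{3.5}
H'^2=E_1^2+\Pi H^2-\tfrac14\rho^2H^4\ ,\qquad \Pi=\re\{(\xi-E)(\eta-\bar E)\}\ .
\end{equation}
Now define
\begin{equation}\label{3.6}
z(\tau)=\frac{E_0+\frac12(\xi+\eta)H^2-iH'}{1+H^2}\ .
\end{equation}
Comparing coefficients of $w$ and using (\ref{3.5}) we find the identity
\begin{equation}\label{3.7}
(1+H^2)(w-z)(w-\bar z)=(w-E)(w-\bar E)+H^2(w-\xi)(w-\eta)\ .
\end{equation}
It shows that $z\neq\xi,\eta$. Putting $w=z$ in (\ref{3.7}) and in its derivative with respect to $\tau$, we obtain
\begin{equation}\label{3.8}
z'=iY(z)\ ,\qquad Y(z)=H\,(z-\xi)(\eta-z)\ ,
\end{equation}
where $Y(w)$ is a branch of $\{(w-E)(w-\bar E)(w-\xi)(\eta-w)\}^{1/2}$. As $\tau$ increases from $-T$ to $T$ the point $z$ describes an arc from $\bar E$ to $E$, on the interior of which $Y\neq0$. Let
\begin{equation}\label{3.9}
F_j(z;\xi,\eta)=-\frac i2\left(\int_E^z+\int_{\bar E}^z\right)\frac{w^j\,dw}{Y(w)}\ ,\qquad j=0,1\ ,
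\end{equation}
with paths along this arc or small deformations of it. For fixed $z$ the pair $(F_0,F_1)$ is a complex solution $(\chi,\psi)$ of (\ref{3.1}). At $z=z(\tau)$ we have, from (\ref{3.6}) and (\ref{3.8}),
\[
F_0=\tau\ ,\qquad F_1=\int_0^\tau\re z\;d\tau-i\arctan H(\tau)\ .
\]

Let $\chi,\psi$ be any real solution of (\ref{3.1}) with $|\chi|<T$, and put
\begin{equation}\label{3.10}
\sinh W=H(\chi)\ ,\qquad V=\psi-\int_0^\chi\frac{E_0+\frac12(\xi+\eta)H(\tau)^2}{1+H(\tau)^2}\,d\tau\ .
\end{equation}
Until (\ref{3.15}), $z$ and $H$ denote $z(\chi)$ and $H(\chi)$. Then $\chi=F_0$, and $\Omega=V+i\arctan H$ equals $\psi-F_1$. Let $\partial_\xi F_j$ and $\partial_\eta F_j$ be derivatives at fixed $z$. Differentiating $\chi=F_0$ gives
\begin{equation}\label{3.11}
\mu\equiv-\frac{iz_\xi}{Y(z)}=\chi_\xi-\partial_\xi F_0\ ,\qquad \lambda\equiv-\frac{iz_\eta}{Y(z)}=\chi_\eta-\partial_\eta F_0\ .
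\end{equation}
Both $(\chi,\psi)$ and $(F_0,F_1)$ satisfy (\ref{3.1}), so $\Omega_\xi=(\xi-z)\mu$ and $\Omega_\eta=(\eta-z)\lambda$. Since $A\,d\xi+B\,d\eta=\cosh W\,d\Omega$, this means that
\begin{equation}\label{3.12}
A=f_1\mu\ ,\quad B=f_2\lambda\ ,\qquad f_1=(\xi-z)\cosh W\ ,\quad f_2=(\eta-z)\cosh W\ .
\end{equation}
Here $f_2-f_1=\rho\cosh W$, and (\ref{3.7}) gives $|f_1|=r_1$ and $|f_2|=r_2$. From (\ref{2.4}) we have $D\cosh W=-iH(A\,d\xi+B\,d\eta)$. Combined with (\ref{3.8}) and (\ref{3.11}) this yields
\begin{equation}\label{3.13}
\begin{gathered}
D_\eta f_1=0\ ,\qquad D_\xi f_2=0\ ,\\
D_\xi f_1=\cosh W+i\rho HA\ ,\qquad D_\eta f_2=\cosh W-i\rho HB\ .
\end{gathered}
\end{equation}
Finally we differentiate $\mu$, using (\ref{3.2}) for $\chi$ and for $F_0$, to get
\[
\mu_\eta=\frac{\lambda-\mu}{2\rho}+\frac{\lambda}{2(\xi-z)}\ ,\qquad\text{and so}\qquad D_\eta A=f_1\mu_\eta=\frac{f_2\lambda-f_1\mu}{2\rho}=\frac{B-A}{2\rho}\ .
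\]
Hence {\it the functions (\ref{3.10}) satisfy the field equation (\ref{2.15})}.

Explicit expressions for $A$ and $B$ follow from (\ref{3.11}). The operator $\partial_\xi$ multiplies the integrand of $F_0$ by $1/\{2(w-\xi)\}$, and along the arc $r_1^2/(z-\xi)=E_0-\xi+\frac12\rho H^2+iH'$. Likewise $r_2^2/(z-\eta)=E_0-\eta-\frac12\rho H^2+iH'$. With $Z=\int_0^\chi H(\tau)^2d\tau$ we therefore have
\begin{align}
A\bar f_1&=r_1^2\chi_\xi+\tfrac12(\xi-E_0)\chi-\tfrac14\rho Z-\tfrac i2H\ ,\label{3.14}\\
B\bar f_2&=r_2^2\chi_\eta+\tfrac12(\eta-E_0)\chi+\tfrac14\rho Z-\tfrac i2H\ .\label{3.15}
\end{align}
On compact subsets of $0<\xi<\eta$ we may let $E\to0$ with $\chi,\psi$ fixed. Then $k\to1$, $T\to\infty$, and $H$ converges with all its derivatives. Thus (\ref{3.10}) is also a solution when $E=0$, with $\cn$ replaced by $\sech$ and with no bound on $\chi$, and (\ref{3.13})--(\ref{3.15}) still hold.

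To compute boundary values we need one more description of $H(\tau)$, again for $E_1>0$. The function
\begin{equation}\label{3.16}
\Gamma(\tau)=(1+H^2)(\xi-\bar z)(\eta-z)=\Pi-\tfrac12\rho^2H^2-i\rho H'
\end{equation}
has modulus $r_1r_2$ and equals $\bar f_1f_2$ at $\tau=\chi$. It satisfies $\Gamma(-\tau)=\overline{\Gamma(\tau)}$ and, by (\ref{3.5}), $\Gamma'=-i\rho H\Gamma$. We can define a point $w(\tau)$ of the real projective line by
\begin{equation}\label{3.17}
\Gamma=(\xi-\bar E)(\eta-\bar E)\,\frac{w-E}{w-\bar E}\ ,
\end{equation}
and $w(T)=\eta$. Put $m(s)=(s-E)(w-\bar E)/|w-E|$, so that $\bar\Gamma=m(\xi)m(\eta)$ and $\Pi=\re\{m(\xi)\overline{m(\eta)}\}$. The real part of (\ref{3.16}) then reads $\rho^2H^2=4\im m(\xi)\im m(\eta)$, where $\im m(s)=E_1(s-w)/|w-E|$. Also $-\rho H\,d\tau=d\arg\Gamma=2E_1\,dw/|w-E|^2$. It follows that
\begin{equation}\label{3.18}
\rho H=\frac{2E_1\sqrt{(w-\xi)(w-\eta)}}{|w-E|}\ ,\qquad \tau=T-\int_\eta^w\frac{dw}{|Y|}\ ,
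\end{equation}
with $|Y|=|w-E|\sqrt{(w-\xi)(w-\eta)}$. Here and below real integrals over $w$ run in the direction of increasing $w$, passing from $+\infty$ to $-\infty$ if necessary. As $\tau$ decreases from $T$ to $-T$, the point $w$ runs from $\eta$ through infinity to $\xi$. In particular the integral of $dw/|Y|$ over the complement of $[\xi,\eta]$ is $2T$.

\section{Interacting Signals After Collision}

We are free to interchange the two signals, and the reflection $y\to-y$ reverses the sign of $J$. The following three cases therefore cover all values of the parameters.

\medskip\noindent
I ($J=0$): This is the linear case, to which we apply the Abel transform method of \cite{HE1}. After a rotation $c=\gamma=0$. We take $W=0$, so that (\ref{2.15}) is equation (\ref{3.2}) for $V$. It is solved by
\begin{equation}\label{4.1}
V=\frac2\pi\int_0^\xi\frac{\theta_1(w)\,dw}{\sqrt{(\xi-w)(\eta-w)}}+\frac2\pi\int_\eta^1\frac{\theta_2(w)\,dw}{\sqrt{(w-\xi)(w-\eta)}}\ ,
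\end{equation}
where the angles $\theta_1,\theta_2\in[-\pi/2,\pi/2]$ are
\begin{equation}\label{4.2}
\theta_1=\arg\left(a\sqrt{1-w}+ib\sqrt w\right)\ ,\qquad \theta_2=\arg\left(\alpha\sqrt w+i\beta\sqrt{1-w}\right)\ .
\end{equation}
On $\eta=1$ the second integral vanishes, and we require $V_\xi=b/\{(1-\xi)\sqrt{p(\xi)}\}$. By Abel's inversion formula this is equivalent to
\begin{equation}\label{4.3}
\int_0^w\frac{b\,\sqrt{1-w}\;d\xi}{(1-\xi)\sqrt{p(\xi)\,(w-\xi)}}=2\theta_1(w)\ .
\end{equation}
This is true because the integrand is the derivative with respect to $\xi$ of $-2\arctan\{b\sqrt{w-\xi}/\sqrt{(1-w)p(\xi)}\}$. The substitution $w\to1-w$ deals with the other front. Putting $w=\xi s$ shows that the first integral in (\ref{4.1}) is smooth in $\xi$ if $a>0$, and in $\sqrt\xi=|b|u$ if $a=0$. The second integral is similar, so $V$ is smooth in $u,v$ up to the fronts.

\medskip\noindent
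II ($J>0$, $a\alpha>0$): This is the generic case. We take $E$ to be the complex zero of $\ell$, so that $\ell(w)=\ell_1(w-E)$ with
\begin{equation}\label{4.4}
\ell_1=\alpha\sigma_1-a\sigma_2\ ,\qquad E=-\frac{a\sigma_2}{\ell_1}\ ,\qquad E_1=\frac{a\alpha J}{|\ell_1|^2}>0\ .
\end{equation}
On the real line define
\begin{equation}\label{4.5}
\nu(w)=\begin{cases}
\dfrac2\pi\arctan\dfrac{|\Delta|\sqrt{w(1-w)}}{|\ell(w)|}&\text{if }0<w<1\ ,\\[2ex]
{\rm sgn}\,(a\alpha-|\sigma_1\sigma_2|)&\text{if }p(w)q(w)<0\ ,\\[1ex]
0&\text{otherwise}\ ,
\end{cases}
\end{equation}
and let
\begin{equation}\label{4.6}
\chi=\frac12\int_{\mathbb R\setminus[\xi,\eta]}\frac{\nu(w)\,dw}{|Y|}\ ,\qquad \psi=\frac12\int_{\mathbb R\setminus[\xi,\eta]}\frac{w\,\nu(w)\,dw}{|Y|}\ .
\end{equation}
For $w\notin[0,1]$ the factor $w/|Y|$ in $\psi$ is to be read as $w/|Y|-1/w$. This secures convergence at infinity and does not affect (\ref{3.1}). These choices were suggested by the monodromy approach of \cite{AG} and by the reduction of matrix problems with rational data to scalar problems on a Riemann surface \cite{KR}. The proof below uses neither.

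The pair (\ref{4.6}) satisfies (\ref{3.1}). It is smooth up to the fronts, because on $[0,1]$ the function $\nu$ is $\sqrt{w(1-w)}$ times an analytic function, while the rest of its support is at a positive distance from $[0,1]$. Moreover $|\nu|\leq1$, and $\nu=0$ just outside $[0,1]$, so the last statement of section 3 gives $|\chi|<T$. Thus (\ref{3.10}) is a smooth solution of (\ref{2.15}) on the whole triangle. It remains to verify (\ref{2.16}).

Let $w_p,w_q$ be the zeros of $p,q$. Either may be infinite, in which case the formulas below are read as limits. The variable $t=w/(1-w)$ increases from $-\infty$ to $0$ as $w$ runs from $1$ through infinity to $0$. The zeros lie on this arc, at $t=-a^2/|\sigma_1|^2$ and $t=-|\sigma_2|^2/\alpha^2$ respectively. Call the first of them $w_-$ and the second $w_+$. By (\ref{4.5}), $\nu=1$ between them if $w_p$ comes first and $\nu=-1$ between them if $w_q$ comes first. Now consider
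\begin{equation}\label{4.7}
N(w)=\frac{p(w)q(w)}{w(1-w)}=\alpha^2|\sigma_1|^2\,t+\frac{a^2|\sigma_2|^2}{t}+a^2\alpha^2+|\sigma_1\sigma_2|^2\ .
\end{equation}
If $\im w>0$ then $\im t>0$. For such $t$ the function $N$ is real only when $|t|=a|\sigma_2|/(\alpha|\sigma_1|)$, and it is then positive. Consequently
\begin{equation}\label{4.8}
\Phi(w)=\frac{G(w)}{\sqrt{w(w-1)(w-\xi)(w-\eta)}}\ ,\qquad G(w)=\int_0^\infty\frac{ds}{s^2+2|\Delta|s+N(w)}\ ,
\end{equation}
is holomorphic in the upper half plane. We take $0<\xi<\eta<1$ and choose the root which behaves as $w^2$ at infinity. On the real axis $\Phi$ has at worst inverse square root or logarithmic singularities, and it is $O(|w|^{-2}\log|w|)$ at infinity. Its integral along the real axis therefore vanishes.

We take the imaginary part of this statement. The root in (\ref{4.8}) has phase $1,i,-1,-i,1$ on the intervals $(1,\infty)$, $(\eta,1)$, $(\xi,\eta)$, $(0,\xi)$, $(-\infty,0)$ respectively. By (\ref{2.14}), $N-|\Delta|^2=|\ell|^2/\{w(1-w)\}$ for real $w$. On $(0,1)$ this gives
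\[
G=\frac\pi2\,(1-\nu)\,\frac{\sqrt{w(1-w)}}{|\ell|}\ .
\]
Between $w_-$ and $w_+$ we have $N>0$, and $G$ is real. From $1$ to $w_-$ the function $N$ is negative and increasing, and from $w_+$ to $0$ it is negative and decreasing. On these two arcs the integrand of $G$ has a simple pole, which contributes
\[
\im G=\mp\frac{\pi}{2\sqrt{|\Delta|^2-N}}=\mp\frac\pi2\,\frac{\sqrt{w(w-1)}}{|\ell|}
\]
respectively. Altogether $\im\Phi$ equals $-\pi(1-\nu)/(2|\ell_1Y|)$ from $\eta$ to $w_-$, equals $+\pi(1-\nu)/(2|\ell_1Y|)$ from $w_+$ to $\xi$, and is zero elsewhere. We conclude that
\begin{equation}\label{4.9}
\int_\eta^{w_-}\frac{(1-\nu)\,dw}{|Y|}=\int_{w_+}^\xi\frac{(1-\nu)\,dw}{|Y|}\ .
\end{equation}
Now $T-\chi$ is half the integral of $(1-\nu)/|Y|$ over the complement of $[\xi,\eta]$. Using (\ref{4.9}) and the value of $\nu$ between $w_-$ and $w_+$ we obtain, whichever zero comes first,
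\begin{equation}\label{4.10}
T-\chi=\int_\eta^1\frac{(1-\nu)\,dw}{|Y|}+\int_1^{w_p}\frac{dw}{|Y|}=\int_{w_q}^0\frac{dw}{|Y|}+\int_0^\xi\frac{(1-\nu)\,dw}{|Y|}\ .
\end{equation}
By continuity this holds on the fronts too, and on each front one of the two expressions no longer involves $\nu$. Comparison with (\ref{3.18}) shows that on $\eta=1$ the value $\tau=\chi$ corresponds to $w=w_p$. On $\xi=0$ the value $\tau=-\chi$ corresponds to $w=w_q$.

The rest is algebra. From (\ref{2.12}), $\ell(w_p)$ is a real multiple of $\sigma_1\bar\Delta$ and $\ell(w_q)$ is a real multiple of $\sigma_2\Delta$. Substituting in (\ref{3.17}), and recalling that $\Gamma(-\tau)=\overline{\Gamma(\tau)}$, we find the same formula on both fronts:
\begin{equation}\label{4.11}
\bar f_1f_2=\frac{\bar\Delta^2\;\overline{\ell(\xi)}\;\ell(\eta)}{C^2}\ ,\qquad C=|\Delta\,\ell_1|\ .
\end{equation}
By (\ref{2.14}), $|\ell|^2=|\Delta|^2w(w-1)$ at both zeros. Also $(w_p-\xi)/w_p=p(\xi)/a^2$ and $(w_q-\eta)/(w_q-1)=q(\eta)/\alpha^2$. Hence (\ref{3.18}) and (\ref{4.4}) give
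\begin{equation}\label{4.12}
\rho H=\frac{2\alpha J\sqrt{p(\xi)}}{C}\quad\text{on }\eta=1\ ,\qquad \rho H=\frac{2aJ\sqrt{q(\eta)}}{C}\quad\text{on }\xi=0\ .
\end{equation}
Since $|f_1|=r_1$ and $|f_2|=r_2$, equation (\ref{4.11}) allows us to define a continuous function $\zeta$ of modulus one on the two fronts by
\begin{equation}\label{4.13}
f_1=-\zeta\,\Delta\,\ell(\xi)/C\ ,\qquad f_2=-\zeta\,\bar\Delta\,\ell(\eta)/C\ .
\end{equation}
The first line of (\ref{3.13}) gives $D_\xi\zeta=0$ on $\eta=1$ and $D_\eta\zeta=0$ on $\xi=0$. In the second line we put $\cosh W=(f_2-f_1)/\rho$ and $\bar\Delta-\Delta=2iJ$, and get
\[
\rho HA=\frac{2\alpha J\zeta\sigma_1}{C\rho}\quad\text{on }\eta=1\ ,\qquad \rho HB=-\frac{2aJ\zeta\sigma_2}{C\rho}\quad\text{on }\xi=0\ .
\]
With (\ref{4.12}) and (\ref{2.13}) these become $\cA=2\zeta\sigma_1/\rho$ and $\cB=2\zeta\sigma_2/\rho$. This proves (\ref{2.16}).

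\medskip\noindent
III ($J>0$, $a=0$): We take $E=0$. On $(0,1)$ we define $\nu$ by (\ref{4.5}), with $\nu=1$ if $\alpha=0$. Thus $\pi\nu/2$ is the angle $\theta_2$ of (\ref{4.2}) with $\beta$ replaced by $|\sigma_2|$. Let $\delta=\arg(\sigma_1\bar\sigma_2)\in(0,\pi)$, and choose the solution $\chi=\Theta/\sqrt{\xi\eta}$, $\psi$ of (\ref{3.1}) given by
\begin{equation}\label{4.14}
\begin{gathered}
\Theta=\log\tan\frac\delta2+\sqrt{\xi\eta}\int_\eta^1\frac{\nu(w)\,dw}{w\sqrt{(w-\xi)(w-\eta)}}\ ,\\
\psi=\int_\eta^1\frac{\nu(w)\,dw}{\sqrt{(w-\xi)(w-\eta)}}\ .
\end{gathered}
\end{equation}
The integral in (\ref{3.10}) is now elementary, and
\begin{equation}\label{4.15}
\sinh W=\frac{2\sqrt{\xi\eta}}{\rho\cosh\Theta}\ ,\qquad V=\psi-\artanh\left(\frac{2\sqrt{\xi\eta}}{\xi+\eta}\tanh\Theta\right)\ .
\end{equation}
As in case I these functions are smooth in $u,v$, since $\sqrt\xi=|\sigma_1|u$. On $u=0$ we have $W=0$ and $V=\psi$, so case I shows that $\cB=2|\sigma_2|/\rho$. On $v=0$ we have
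\[
\sinh W=\sinh s\,\sin\delta\ ,\qquad \tanh V=\tanh s\,\cos\delta\ ,\qquad s=2\artanh(|\sigma_1|u)\ .
\]
This is the geodesic which leaves $V=W=0$ in the direction $\e^{i\delta}$, with arc length $s$, and $s_u=2|\sigma_1|/\rho$. So (\ref{2.16}) holds with $\zeta_0=|\sigma_2|/\sigma_2$.

\medskip
We have arrived at our main result. {\it For all values of the six parameters the collision problem has a unique smooth solution on the whole region $0\leq\xi<\eta\leq1$. Up to a constant linear transformation of $x,y$ its line--element is (\ref{2.3}), with $\e^{-U}=\eta-\xi$ and with $M$ given by (\ref{2.18}). The functions $V,W$ are given by (\ref{4.1}) and $W=0$ in case I, by (\ref{3.10}) with (\ref{4.4})--(\ref{4.6}) in case II, and by (\ref{4.15}) in case III.} In the last two cases the integrand of (\ref{2.18}) is supplied by (\ref{3.14}).

\section{Discussion}

By (\ref{2.10}), $\Psi_2=-\Delta$ immediately after the collision. When $\Delta=0$ we are in case I, and by uniqueness our solution is the flat one of \cite{BH}. We now suppose that $\Delta\neq0$ and examine the focusing surface. All limits are taken as $(\xi,\eta)\to(w_0,w_0)$ from within the triangle, where $0<w_0<1$.

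Let $I$ be the integral of $n(w)\{(w-\xi)(w-\eta)\}^{-1/2}$ over $(0,\xi)$ or over $(\eta,1)$, with $n$ integrable there and smooth near $w_0$. Then
\begin{equation}\label{5.1}
\frac{I}{\log(1/\rho)}\ ,\quad \rho I_\xi\ ,\quad -\rho I_\eta\ ,\quad \rho^2I_{\xi\xi}\ ,\quad -\rho^2I_{\xi\eta}\ ,\quad \rho^2I_{\eta\eta}\quad\longrightarrow\quad n(w_0)\ .
\end{equation}
This behaviour is familiar from the linear theory \cite{YU,MA}. To check it we cut $n$ off smoothly outside a neighbourhood of $w_0$, which changes $I$ by a smooth function. The first type of integral becomes
\[
\int_0^\infty\frac{n(\xi-s)\,ds}{\sqrt{s(s+\rho)}}=n(\xi)\log(1/\rho)+O(1)\ .
\]
Differentiating with respect to $\rho$ at fixed $\xi$ and then rescaling $s$ by $\rho$, we get $\rho\,\partial_\rho I\to-n(w_0)$ and $\rho^2\partial_\rho^2I\to n(w_0)$ by dominated convergence. A derivative with respect to $\xi$ at fixed $\rho$ only replaces $n$ by its derivative, and so does not contribute to (\ref{5.1}). The second type of integral is treated in the same way.

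We claim that there are a number $\kappa\in[0,2]$ and a function $\varepsilon$ of modulus one such that
\begin{equation}\label{5.2}
\bar\varepsilon\rho A\ ,\quad -\bar\varepsilon\rho B\ ,\quad \bar\varepsilon\rho^2D_\xi A\ ,\quad \bar\varepsilon\rho^2D_\eta B\quad\longrightarrow\quad\kappa\ .
\end{equation}
In case I this follows at once from (\ref{4.1}) and (\ref{5.1}), with $\varepsilon=\pm1$ and $\kappa=2|\theta_1(w_0)+\theta_2(w_0)|/\pi$.

In cases II and III put $r=|w_0-E|$ and $\nu_0=\nu(w_0)>0$. Then (\ref{5.1}) holds for $\chi$, with limit $\nu_0/r$. Thus $\omega\chi\to+\infty$ and $k\to1$, while $\omega\chi<K(k)$ (in case III, $k=1$ and $K=\infty$). Since $\cn$ decreases on $[0,K)$ and tends pointwise to $\sech$, we have $\cn(\omega\chi,k)\to0$. Hence $\rho H\to0$ and $f_2-f_1=\rho\cosh W\to0$. The Jacobi amplitude ${\rm am}(\omega\chi)$ tends to $\pi/2$ from below, and so by dominated convergence
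\begin{equation}\label{5.3}
\tfrac14\rho^2Z=k^2\omega\int_0^{{\rm am}(\omega\chi)}\frac{\cos^2\varphi\,d\varphi}{\sqrt{1-k^2\sin^2\varphi}}\ \longrightarrow\ r\ .
\end{equation}
Now (\ref{3.14}) and (\ref{3.15}) give the first two limits in (\ref{5.2}), with $\varepsilon=-f_1/r_1$ and $\kappa=1-\nu_0$. For the other two we add (\ref{3.14}) and (\ref{3.15}), which eliminates $Z$:
\[
A\bar f_1+B\bar f_2=\Sigma-i\sinh W\ ,\qquad \Sigma=r_1^2\chi_\xi+r_2^2\chi_\eta+\tfrac12(\xi+\eta-2E_0)\chi\ .
\]
Differentiating with respect to $\xi$ and using (\ref{2.15}) and (\ref{3.13}) we have
\[
\bar f_1D_\xi A=\Sigma_\xi-i\cosh W\,\im A-A\,(\cosh W-i\rho H\bar A)-\bar f_2\,\frac{B-A}{2\rho}\ .
\]
Multiply this by $\rho^2$. The first term on the right tends to zero by (\ref{5.1}), and the next two do so because $\rho\cosh W\to0$. The last term tends to $-\kappa r$. This is the third limit in (\ref{5.2}), and differentiation with respect to $\eta$ gives the fourth.

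Using (\ref{4.2}) in case I, and (\ref{4.5}) with (\ref{2.14}) in the other cases, we can write all the values of $\kappa$ as
\begin{equation}\label{5.4}
\cos\frac{\pi\kappa}2=\pm\,|\Delta|\,\sqrt{\frac{w_0(1-w_0)}{p(w_0)\,q(w_0)}}\ ,
\end{equation}
where the minus sign applies if and only if $\Delta$ is real and negative. In particular $\kappa\neq1$.

Equations (\ref{2.7}), (\ref{2.9}) and (\ref{2.10}) keep their form in the coordinates $\xi,\eta$ when $M$ is replaced by $\tilde M=M+\log|\xi_u\eta_v|$. From (\ref{2.7}) and (\ref{5.2}), $\rho\tilde M_\xi$ and $-\rho\tilde M_\eta$ both tend to $(\kappa^2-1)/2$. Integrating along the lines $\xi+\eta={\rm constant}$ we get $\tilde M/\log\rho\to(1-\kappa^2)/2$. These lines are time--like, with $ds^2=\frac12\e^{-\tilde M}d\rho^2$, so they reach $\rho=0$ in finite proper time. In the same coordinates (\ref{2.9}), (\ref{2.10}) and (\ref{5.2}) give
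\begin{equation}\label{5.5}
16\rho^4\,\Psi_0\Psi_4\to\kappa^2(1-\kappa^2)^2\ ,\qquad 4\rho^2\,\Psi_2\to1-\kappa^2\ ,
\end{equation}
and therefore
\begin{equation}\label{5.6}
\rho^4\e^{-2\tilde M}R_{ijkl}R^{ijkl}\to(1-\kappa^2)^2(3+\kappa^2)\ ,\qquad R_{ijkl}R^{ijkl}=\rho^{-3-\kappa^2+o(1)}\ .
\end{equation}
The principal curvatures of the surfaces $\rho={\rm constant}$ are proportional to $2/\rho\pm|B-A|$ and $\tilde M_\xi-\tilde M_\eta$. Divided by their sum they tend to the Kasner exponents
\begin{equation}\label{5.7}
\frac{2(1+\kappa)}{3+\kappa^2}\ ,\qquad \frac{2(1-\kappa)}{3+\kappa^2}\ ,\qquad \frac{\kappa^2-1}{3+\kappa^2}\ .
\end{equation}
Hence {\it either $\Delta=0$ and the region after the collision is flat, or the Kretschmann scalar diverges at every point $0<w_0<1$ of the focusing surface, at the rate (\ref{5.6}) and with Kasner exponents given by (\ref{5.4}) and (\ref{5.7})}. No choice of the six parameters produces a curved region whose focusing surface is a Killing--Cauchy horizon. Any violation of the conditions of \cite{BH}, however small, produces a curvature singularity. The end points $w_0=0,1$ lie on the signal fronts and are not covered by these limits.

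The singular solutions mentioned in the introduction are exactly those for which $\ell$ vanishes identically. If $\sigma_1=\sigma_2=0$ then (\ref{4.1}) gives $V=0$, which is the solution of Dray and 't~Hooft \cite{DT}, with $\kappa=0$. If $a=\alpha=0$ then $\theta_1,\theta_2$ and $\nu$ are constant on $(0,1)$, and the integrals (\ref{4.1}) and (\ref{4.14}) are elementary. By uniqueness we recover the Khan--Penrose solution \cite{KP}, with $\kappa=2$, when $\sigma_1\bar\sigma_2>0$. Otherwise we recover the Nutku--Halil solutions \cite{NH}, with $\kappa=0$. Equations (\ref{5.4}) and (\ref{2.14}) give
\[
\tan^2\frac{\pi\kappa}{2}=\frac{|\ell(w_0)|^2}{|\Delta|^2\,w_0(1-w_0)}\ ,
\]
so in every other collision with $\Delta\neq0$ the Kasner exponents vary along the singularity.

Finally, (\ref{5.4}) shows that $\kappa>1$ only when the waves are aligned and dominate the shells, in the sense that $\sigma_1\bar\sigma_2$ is real and greater than $a\alpha$. The exponents depend discontinuously on the parameters at such a collision. If the polarisations are slightly misaligned then, as the misalignment tends to zero, the value given by (\ref{5.4}) tends to $2-\kappa$ instead of $\kappa$.

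\end{document}
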